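\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ball}{\mathfrak{B}_d}

\title{Convex Regression in Multidimensions: An Elementary Proof\\
that Least Squares is Suboptimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kur, Gao, Guntuboyina and Sen showed that, under random design in
dimension $d\ge5$, Least Squares Estimators (LSEs) over Lipschitz convex
functions, and over bounded convex functions on a polytope, have
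worst-case risk at least of order $n^{-2/d}(\log n)^{-4(d+1)/d}$. These
estimators are therefore minimax suboptimal. A short proof of this
theorem is given here. It uses no metric entropy, chaining or Gaussian
process theory, and the only probabilistic result it quotes is the
Efron--Stein inequality. The proof removes the logarithmic factor and
treats all the classes together on an arbitrary convex body. It also
applies to the loss on an interior region and to symmetric errors with
finite variance.
\end{abstract}

\section{Introduction}\label{intro}

The purpose of this paper is to give an elementary proof of the main
theorem of Kur, Gao, Guntuboyina and Sen \cite{KGGS}, which says that
least squares does not attain the minimax rate for estimating a convex
function of five or more variables.

Let $\Omega\subseteq\R^d$ be a convex body normalized so that
\begin{equation}\label{omega}
  r_d\ball\subseteq\Omega\subseteq\ball ,
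\end{equation}
where $\ball$ is the Euclidean unit ball and $r_d>0$ depends only on
$d$. We observe
\[
  Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,
\]
where $f_0:\Omega\to\R$ is convex and the errors $\xi_i$ are i.i.d.\
$N(0,\sigma^2)$, independent of the design. Unless stated otherwise, the
$X_i$ are i.i.d.\ from the uniform distribution $\P$ on $\Omega$, and the
loss is $\ell_\P^2(f,g):=\int_\Omega(f-g)^2\,d\P$. An LSE
$\hat f_n(\F)$ over a class $\F$ is any measurable choice of a minimizer
of $\sum_i(Y_i-f(X_i))^2$ over $f\in\F$. In the notation of \cite{KGGS},
the classes of interest are:
\begin{enumerate}
\item $\cC(\Omega)$, the convex functions on $\Omega$;
\item $\cC_L(\Omega)$, those that are $L$-Lipschitz;
\item $\cC^B(\Omega)$, those bounded by $B$ in absolute value;
\item $\cC_L^B(\Omega):=\cC_L(\Omega)\cap\cC^B(\Omega)$.
\end{enumerate}

The minimax risk is of order $n^{-4/(d+4)}$ for $\cC_L^B(\Omega)$ and
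$\cC_L(\Omega)$, and also for $\cC^B(\Omega)$ when $\Omega$ is a polytope
\cite{BGS,HW,KGGS}. For $d\ge5$, the risk bounds for LSEs in
\cite{BGS,HW} are of the larger order $n^{-2/d}$, up to logarithms. Kur
et al.\ \cite[Theorem 3.1]{KGGS} showed that the gap is due to the
estimator. In each of the three cases they proved that the worst-case
risk of the LSE is at least a multiple of
\begin{equation}\label{old}
  n^{-2/d}(\log n)^{-4(d+1)/d}.
\end{equation}

Their proof takes $f_0$ to be a piecewise affine approximation of a
paraboloid with about $\sqrt n$ pieces. Chatterjee's theorem \cite{Chat}
reduces the problem to estimating local Gaussian widths around $f_0$.
These are bounded below by Sudakov minoration, and above by chaining and
a new local bracketing entropy theorem \cite[Theorem 4.5]{KGGS} that
builds on Gao and Wellner \cite{GW}. A uniform comparison of the
empirical and population norms completes the argument. Kur, Rakhlin and
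Guntuboyina \cite{KRG} give an abstract version of this scheme. Other
general lower bounds for LSEs are due to Kur and Rakhlin \cite{KR} and
Prasadan and Neykov \cite{PN}. These results take estimates of local
entropies or local widths as input, and we know of no earlier proof of
\eqref{old} that avoids the entropy calculation.

We keep from \cite{KGGS} the idea of a piecewise affine $f_0$ with about
$\sqrt n$ pieces, and replace the rest by two observations.
\begin{enumerate}
\item The expected largest correlation between the errors and a
  normalized convex function on a box depends only on the volume of the
  box. Convex functions on small boxes can be glued into one on a large
  box. Hence a thin box carries much less correlation than a cube, and
  this can be seen without an upper bound for either quantity.
\item If the LSE were very close to $f_0$ around one affine piece, its
  maximum with a suitable convex function would fit the data better. The
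  fit improves on a cube, and can deteriorate appreciably only on a few
  thin boxes around that cube.
\end{enumerate}
The modification in the second step is local. For this reason the
boundary of $\Omega$ plays no role and the classes need no separate
treatment.

Several of the devices we use have precedents. Perturbing a paraboloid on
many small cubes is the usual route to entropy lower bounds for convex
functions \cite{Bron,GS}. Rescaling boxes with a separate Lipschitz
constant for each coordinate is taken from Guntuboyina and Sen \cite{GS}.
Self-similarity and the Efron--Stein inequality are standard tools for
random optimization problems in Euclidean space \cite{Steele}. Local
modifications of a shape-constrained LSE were used to prove upper bounds
in \cite{GJW,DFJ,SZ}. Peng \cite{Peng} has recently developed that method
in general, and has also proved a sup-norm lower bound for the Lipschitz
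LSE without convexity.

\subsection{Outline of the paper}
Section \ref{results} states the lower bounds. Section \ref{sketch}
explains the argument and states the three lemmas on which it rests.
Section \ref{discussion} records two consequences of the proof. The full
proof of the main theorem is in Appendix \ref{appA}, and Appendix
\ref{appB} adapts it to fixed design.

\subsection{Conventions on constants}
Throughout, $d\ge5$. The letters $c,C,c_d$ denote positive constants that
depend only on $d$ and may differ between occurrences. The Euclidean norm
is $\|\cdot\|$. Boxes and cubes are closed, nondegenerate and parallel to
the axes. Results of \cite{KGGS} are numbered as in its arXiv version.

\section{LSE Lower Bounds for Convex Regression}\label{results}

We need only two properties of the class $\F$:
\begin{equation}\label{class}
  \cC_L^L(\Omega)\subseteq\F\subseteq\cC(\Omega),
  \qquad\text{and}\qquad
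  \max(f,g)\in\F\ \text{ for all }f,g\in\F .
\end{equation}
They hold for $\cC_L^B(\Omega)$ with $B\ge L$, for $\cC_L(\Omega)$, for
$\cC^B(\Omega)$ with $L=B$, and for $\cC(\Omega)$.

\subsection{Random design}

\begin{theorem}\label{main}
Let $d\ge5$, let $\Omega$ satisfy \eqref{omega} and let $\F$ satisfy
\eqref{class}. There is $N_{d,\sigma/L}$, depending only on $d$ and
$\sigma/L$, such that for all $n\ge N_{d,\sigma/L}$,
\begin{equation}\label{main.eq}
  \sup_{f_0\in\cC_L^L(\Omega)}
  \E_{f_0}\,\ell_\P^2\bigl(\hat f_n(\F),f_0\bigr)
  \ge c_d\,\sigma L\,n^{-2/d}.
\end{equation}
\end{theorem}

This implies both inequalities of \cite[Theorem 3.1]{KGGS}, with the same
dependence on $\sigma$, $L$ and $B$. The logarithmic factor is absent,
and $\Omega$ need not be a polytope when $\F=\cC^B(\Omega)$.

\subsection{Fixed design}

The same argument gives the fixed-design lower bound
\cite[Theorem 3.4]{KGGS}, again without the logarithm and on any convex
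body. Write $\ell_{\P_n}^2(f,g):=n^{-1}\sum_i(f(X_i)-g(X_i))^2$.

\begin{theorem}\label{fixed}
Suppose that $X_1,\dots,X_n$ are the points of $\tau\Z^d\cap\Omega$ for
some $\tau>0$. Then Theorem \ref{main} holds with $\ell_{\P_n}$ in place
of $\ell_\P$.
\end{theorem}

A grid lacks the scaling symmetry of a uniform sample. For Theorem
\ref{fixed}, and only there, we therefore quote the classical bounds of
Bronshtein and Dudley.

\section{Proof Sketch for Theorem \ref{main}}\label{sketch}

Dividing the responses by $L$ replaces $(L,\sigma)$ by $(1,\sigma/L)$ and
divides the loss by $L^2$. We may thus assume $L=1$ from now on. We write
$\hat f$ for $\hat f_n(\F)$.

\subsection{Intuition}

The function $f_0$ will be affine on cubes of side $2h$, each containing
$m\asymp nh^d$ design points. Suppose that $\hat f$ is almost equal to
$f_0$ around one of these cubes. Then there is room above its graph for a
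convex function of height of order $h^2$, chosen to follow the errors.
Taking the maximum of the two functions gains about $\sigma h^2m^{1-2/d}$
in the linear term of the least squares criterion, and costs about $h^4m$
in the quadratic term. The gain is the larger when $h^4$ is a small
multiple of $\sigma n^{-2/d}$. For this $h$, the LSE must therefore be at
distance of order $h^2$ from $f_0$, which gives \eqref{main.eq}. The
point that needs proof is that the gain is not cancelled near the faces
of the cube, where $\hat f$ bends.

\subsection{The three lemmas}

For a box $R$ with side lengths $s_1,\dots,s_d$, let $\K(R)$ be the set
of convex functions $g:R\to[-1,1]$ such that
\begin{equation}\label{lip}
  |g(x)-g(x')|\le\sum_{j=1}^d\frac{|x_j-x_j'|}{s_j}.
\end{equation}
This set is closed under pointwise maxima. When needed, we extend $g$ to
$\R^d$ by the formula
$\min_{x'\in R}\{g(x')+\sum_j|x_j-x_j'|/s_j\}$, which preserves convexity
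and \eqref{lip}. For $R\subseteq\Omega$, let $m(R)$ be the expected
number of design points in $R$, and put
\[
  Z_R(g):=\sum_{i:X_i\in R}\xi_i\,g(X_i),\qquad
  S^\pm(R):=\max_{g\in\K(R)}\{\pm Z_R(g)\},\qquad
  W(R):=\E S^+(R).
\]
Both $S^+(R)$ and $S^-(R)$ are nonnegative, and they have the same mean
because the errors are symmetric. Since $\K(R)$ is compact in the
supremum norm, maximizers exist and can be chosen as measurable functions
of the pairs $(X_i,\xi_i)$ with $X_i\in R$.

These quantities are unchanged if each coordinate is translated and
rescaled, in the box and the design simultaneously. The number of design
points in $R$ is binomial with mean $m(R)$, and given that number they
are i.i.d.\ uniform on $R$. Hence \emph{$W(R)$ depends on $R$ only
through $m(R)$}. The first lemma compares boxes of different volumes.

\begin{lemma}\label{glue}
If $R,R'\subseteq\Omega$ are boxes with $m(R')\le m(R)$, then
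\[
  W(R')\le C\left(\frac{m(R')}{m(R)}\right)^{1-2/d}W(R).
\]
In particular, $W(R)\ge c\,\sigma\,m(R)^{1-2/d}$ whenever $m(R)\ge1$.
\end{lemma}

Next we define the regression function. For $0<h\le1/d$, let
\[
  \phi(t):=\max_{k\in\Z}(kt-k^2),\qquad
  p(y):=\sum_{j=1}^d\phi(y_j),\qquad
  f_0(x):=h^2p(x/h).
\]
The function $\phi$ has slope $k$ on $[2k-1,2k+1]$ and satisfies
$0\le\phi(t)\le t^2/4$. On $\Omega$, therefore, $0\le f_0\le1/4$ and
$f_0$ has Lipschitz constant at most $(1+h\sqrt d)/2$. Thus
$f_0\in\cC_1^1(\Omega)$. Note also that
\[
  p(y)=\sum_{j=1}^d(|y_j|-1)_+\qquad\text{for }y\in[-3,3]^d.
\]

Fix $z\in2h\Z^d$ with $z+[-3h,3h]^d\subseteq\Omega$, and use the local
coordinates $y=(x-z)/h$. Let $A(x):=\langle z,x\rangle/2-\|z\|^2/4$.
Since $\phi(t+2k)=\phi(t)+kt+k^2$ for $k\in\Z$, we can write
\begin{equation}\label{local}
  f_0(x)=A(x)+h^2p(y),\qquad \hat f(x)=A(x)+h^2u(y),
\end{equation}
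where the second equation defines a convex function $u$ on
$(\Omega-z)/h$. For boxes given in these coordinates, $Z_R$, $S^\pm$, $W$
and $m$ refer to the points $(X_i-z)/h$.

For $0<\delta\le1/(48d)$, put $D:=[-1-\delta,1+\delta]^d$, and let $M$ be
the number of design points in $D$. The hyperplanes $y_j=\pm(1-\delta)$
cut $D$ into the cube $R_0:=[-1+\delta,1-\delta]^d$ and a family $\cT$ of
$3^d-1$ thin boxes. Each thin box has at least one side of length
$2\delta$, and its remaining sides have length $2-2\delta$. Almost surely
no design point lies on a face of any of these boxes, and we assume that
this is so. The other two lemmas are deterministic.

\begin{lemma}\label{compete}
If $|u-p|\le\delta^3$ on $[-2,2]^d$, then
\begin{equation}\label{key}
  S^+(R_0)\le 4|Z_{R_0}(1)|
  +24d^2\sum_{R\in\cT}\bigl(S^+(R)+S^-(R)\bigr)+h^2M .
\end{equation}
\end{lemma}

\begin{lemma}\label{spread}
Let $0<\eta\le1/3$ and let $u$ be convex on $[-3,3]^d$. If every cube of
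side $\eta$ in $[-3,3]^d$ contains a point at which $|u-p|\le\eta$, then
$|u-p|\le6d\eta$ on $[-2,2]^d$.
\end{lemma}

Lemma \ref{spread} is a quantitative form of the familiar fact that
convex functions converging on a dense set converge locally uniformly
\cite[Theorem 10.8]{Rock}.

The lemmas combine as follows. By Lemma \ref{glue}, for suitable $\delta$
and $h$ the right side of \eqref{key} has a much smaller mean than the
left side, which is concentrated. The hypothesis of Lemma \ref{compete}
then fails with probability at least $1/2$. When it fails, Lemma
\ref{spread} gives a whole cube on which $\hat f$ is far from $f_0$. It
remains to sum over $z$.

\section{Discussion}\label{discussion}

We have reproved only the worst-case lower bounds of \cite{KGGS}. The
risk upper bounds, adaptation results and entropy theorems of that paper
are not obtained here. Our proof does, however, bear on two questions
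raised there.

\subsection{Risk in the interior of the domain}
It is asked in \cite[Section 5.5]{KGGS} whether the LSEs remain
suboptimal when the loss is integrated only over a convex body $\Omega_0$
in the interior of $\Omega$. They do. The bound \eqref{cell} below holds
for each cube separately. Summing it over the cubes contained in
$\Omega_0$ gives
\[
  \sup_{f_0\in\cC_L^L(\Omega)}\E_{f_0}\int_{\Omega_0}
  \bigl(\hat f_n(\F)-f_0\bigr)^2\,d\P
  \ge c_d\,\P(\Omega_0)\,\sigma L\,n^{-2/d}
\]
for all $n$ beyond a threshold that depends on $d$, $\sigma/L$ and
$\Omega_0$.

\subsection{Non-Gaussian errors}
The extension to other error distributions is left open in
\cite[Section 5.4]{KGGS}. Appendix \ref{appA} uses only that the errors
are i.i.d., symmetric and independent of the design, with variance
$\sigma^2\in(0,\infty)$. Theorem \ref{main} therefore holds for all such
errors, with constants that also depend on $\E|\xi_1|/\sigma$.

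\appendix

\section{Proof of the Random Design Lower Bound}\label{appA}

\subsection{Proof of Lemma \ref{glue}}

Choose coordinates in which $R=[0,1]^d$, and let $0<\rho\le1$. Consider
the disjoint cubes
\[
  Q_a:=a+[0,\rho]^d,\qquad a\in(d+1)\rho\,\Z^d\cap[0,1-\rho]^d .
\]
There are at least $(2(d+1)\rho)^{-d}$ of them. Let $g_a\in\K(Q_a)$
attain $S^+(Q_a)$, extend it to $\R^d$, and define
\[
  G_a(x):=\|x\|^2-\|x-a\|^2+\rho^2g_a(x),\qquad G:=\max_aG_a .
\]
The term $\|x\|^2-\|x-a\|^2$ is affine in $x$, so $G$ is convex.

We claim that $G=G_a$ on $Q_a$. If $x\in Q_a$ and $b\ne a$, then
$t:=\|x-b\|/\rho\ge d$, and $g_b(x)\le1+t\sqrt d$ by \eqref{lip}. Since
$t-\sqrt d\ge2$,
\[
  G_b(x)\le\|x\|^2-\rho^2\bigl(t^2-t\sqrt d-1\bigr)
  \le\|x\|^2-(d+1)\rho^2\le G_a(x),
\]
as claimed. In particular $|G(0)|\le1$. Every $G_a$ is $3$-Lipschitz in
each coordinate, and so $G/(4d)\in\K(R)$.

Now consider $Z_R(G)$. The points in $Q_a$ contribute $\rho^2S^+(Q_a)$,
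plus a term of mean zero from the affine part of $G_a$. A point outside
all the cubes also contributes mean zero, because $G$ does not depend on
the error at that point. Therefore
\begin{equation}\label{super}
  4d\,W(R)\ge\E Z_R(G)=\rho^2\sum_aW(Q_a).
\end{equation}
Take $\rho^d=m(R')/m(R)$. Then $W(Q_a)=W(R')$ for every $a$, and
\eqref{super} gives $W(R)\ge c\rho^{2-d}W(R')$. This is the first
assertion.

For the second, take $R'\subseteq R$ with $m(R')=1$. With probability
$(1-1/n)^{n-1}\ge1/e$, the box $R'$ contains exactly one design point.
The constants $\pm1$ belong to $\K(R')$, so
$W(R')\ge\E|\xi_1|/e\ge c\sigma$. \qed

\subsection{Proof of Lemma \ref{compete}}

\emph{Step 1: the size of $u$ on each box.}
Let $y\in D$. By convexity, the one-sided derivative of $u$ at $y$ in the
direction $\pm e_j$ is at most
\[
  \frac{u(y\pm\delta e_j)-u(y)}{\delta}
  \le\frac{\phi(y_j\pm\delta)-\phi(y_j)}{\delta}+2\delta^2 .
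\]
The right side equals $2\delta^2$ if $|y_j|\le1-\delta$, and it is at
most $2$ in any case. Also, $|u|\le\delta^3$ on $R_0$ and
$|u|\le2d\delta$ on $D$. Multiplying the slopes by the side lengths, we
obtain
\begin{equation}\label{size}
  u\in4\delta^2\K(R_0),\qquad
  u\in2d\delta\,\K(R)\quad\text{for }R\in\cT .
\end{equation}

\emph{Step 2: the modification.}
Let $w\in\K(R_0)$ attain $S^+(R_0)$, and extend it to $\R^d$. Put
\[
  \lambda:=\frac{\delta}{6d},\qquad \psi:=\lambda(2+w),\qquad
  v:=\max(u,\psi)-u ,
\]
and note that $4\delta^2\le\lambda/2$. The sides of $R_0$ have length at
least $1$, so $\psi$ is $\lambda$-Lipschitz in each coordinate. Hence
\begin{equation}\label{growth}
  |\psi|\le\lambda(3+2dt)\le t\delta/2
  \qquad\text{on }tD,\text{ for every }t\ge1 .
\end{equation}

On $R_0$ we have $\psi\ge\lambda\ge\delta^3\ge u$, so $v=\psi-u$ there.
By \eqref{size},
\begin{equation}\label{core}
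  Z_{R_0}(v)=\lambda S^+(R_0)+2\lambda Z_{R_0}(1)-Z_{R_0}(u)
  \ge\frac\lambda2S^+(R_0)-2\lambda|Z_{R_0}(1)| .
\end{equation}
On a box $R\in\cT$, both $u$ and $\psi$ belong to $2d\delta\,\K(R)$, and
hence so does their maximum. Thus
\begin{equation}\label{thin}
  Z_R(v)\ge-2d\delta\bigl(S^-(R)+S^+(R)\bigr).
\end{equation}
Outside $D$ the function $v$ vanishes. Indeed, write such a point as $ty$
with $y\in\partial D$ and $t>1$. Since $p(y)\ge\delta$ and $p(0)=0$,
convexity and \eqref{growth} give
\[
  u(ty)\ge t\,u(y)-(t-1)u(0)\ge t(\delta-2\delta^3)\ge\psi(ty).
\]

\emph{Step 3: optimality of $\hat f$.}
Let $\Psi(x):=A(x)+h^2\psi((x-z)/h)$. On $\Omega$, the first term is
$1/2$-Lipschitz and bounded by $3/4$. The second is
$h\lambda\sqrt d$-Lipschitz and bounded by
$3h^2\lambda+2h\lambda\sqrt d\le1/4$. So $\Psi\in\cC_1^1(\Omega)$, and
\eqref{class} shows that $\max(\hat f,\Psi)=\hat f+h^2v$ belongs to $\F$.

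Write $u_i,p_i,v_i$ for the values of $u,p,v$ at the $i$th design point.
By \eqref{local}, the residuals of $\hat f$ are $\xi_i-h^2(u_i-p_i)$.
Subtracting $h^2v_i$ from them cannot decrease their sum of squares,
which means that
\[
  \sum_i\xi_iv_i\le h^2\sum_i\Bigl(\tfrac12v_i^2+v_i(u_i-p_i)\Bigr)
  \le h^2\delta^2M\le\frac\lambda2h^2M .
\]
Here we used that $0\le v\le\delta$ on $D$ and $v=0$ elsewhere. The left
side equals $Z_{R_0}(v)+\sum_{R\in\cT}Z_R(v)$. Inserting \eqref{core} and
\eqref{thin} and dividing by $\lambda/2$ gives \eqref{key}. \qed

\subsection{Proof of Lemma \ref{spread}}

On $[-3,3]^d$, the function $p$ is $1$-Lipschitz in each coordinate. Let
$y\in[-3+\eta,3-\eta]^d$. In each of the $2^d$ cubes of side $\eta$ with
a vertex at $y$, choose a point at which $|u-p|\le\eta$. Every closed
halfspace containing $y$ contains one of these cubes, so $y$ lies in the
convex hull of the chosen points. Hence $u(y)\le p(y)+(d+1)\eta$.

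If moreover $y\in[-2,2]^d$ and $y'$ is one of the chosen points, this
upper bound also applies at $2y'-y$. Therefore
\[
  u(y)\ge2u(y')-u(2y'-y)
  \ge2\bigl(p(y)-(d+1)\eta\bigr)-\bigl(p(y)+(3d+1)\eta\bigr),
\]
which is at least $p(y)-6d\eta$. \qed

\subsection{Completion of the proof of Theorem \ref{main}}\label{finish}

Fix $z$ as in Section \ref{sketch}, and let $E$ be the event that
$|u-p|\le\delta^3$ on $[-2,2]^d$. Write $m:=m(R_0)$ and assume $m\ge1$,
which will hold for our choice of $h$. We have $cnh^d\le m\le Cnh^d$,
$\E M\le Cm$, and $m(R)\le2\delta m$ for $R\in\cT$. By Lemma \ref{glue},
\begin{equation}\label{two}
  W(R_0)\ge c\,\sigma m^{1-2/d},\qquad
  W(R)\le C\delta^{1-2/d}\,W(R_0)\quad\text{for }R\in\cT .
\end{equation}

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
$\operatorname{Var}F\le\sum_i\E(F-F_i)^2$ whenever $F$ and the $F_i$ are
square integrable functions of independent variables and $F_i$ does not
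depend on the $i$th variable. Deleting the pair $(X_i,\xi_i)$ changes
$S^+(R_0)$ by at most $|\xi_i|$, and changes it only if the $i$th point
lies in $R_0$. Thus $\operatorname{Var}S^+(R_0)\le\sigma^2m$. Also,
$\E|Z_{R_0}(1)|\le\sigma\sqrt m$. Lemma \ref{compete} and \eqref{two} now
give
\[
  W(R_0)\Pr(E)\le\E\bigl[S^+(R_0)\mathbf 1_E\bigr]+\sigma\sqrt m
  \le5\sigma\sqrt m+C\delta^{1-2/d}W(R_0)+Ch^2m .
\]
Dividing by $W(R_0)$ and using \eqref{two} again, we get
\[
  \Pr(E)\le C\Bigl(m^{2/d-1/2}+\delta^{1-2/d}
  +\frac{h^4n^{2/d}}{\sigma}\Bigr),
\]
where $C$ does not depend on $\delta$ or $h$.

Choose $h$ so that $h^4=\delta\sigma n^{-2/d}$, and fix $\delta$,
depending only on $d$, so that the last two terms contribute at most
$1/4$. As $n\to\infty$ we have $h\to0$ and
$m\ge c(\delta\sigma)^{d/4}\sqrt n\to\infty$. Because $d\ge5$, the first
term tends to zero. Hence $\Pr(E)\le1/2$ for $n\ge N_{d,\sigma}$.

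Apply Lemma \ref{spread} with $\eta:=\delta^3/(6d)$. Outside $E$, there
is a cube of side $\eta h$ in $z+[-3h,3h]^d$ on which
$|\hat f-f_0|>\eta h^2$. Consequently
\begin{equation}\label{cell}
  \E\int_{z+[-3h,3h]^d}(\hat f-f_0)^2\,d\P\ge c\,h^{d+4}.
\end{equation}
For $z\in8h\Z^d$ the cubes $z+[-3h,3h]^d$ are disjoint. By \eqref{omega},
at least $ch^{-d}$ of them lie in $\Omega$ when $n$ is large. Summing
\eqref{cell} over these cubes gives
$\E\,\ell_\P^2(\hat f,f_0)\ge ch^4\ge c_d\,\sigma n^{-2/d}$. \qed

\section{Proof of the Fixed Design Lower Bound}\label{appB}

Here $m(R)$ is the number of grid points in $R$, and
$c\tau^{-d}\le n\le C\tau^{-d}$ for large $n$. Choose $h$ with
$\delta\sigma n^{-2/d}/2\le h^4\le\delta\sigma n^{-2/d}$ so that no grid
point lies on a hyperplane $x_j=h(2k\pm1\pm\delta)$, $k\in\Z$. This
excludes only countably many values of $h$, and it makes Lemma
\ref{compete} applicable. For fixed $\delta$ we have $h/\tau\to\infty$.
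So for large $n$, every box in $\Omega$ whose sides are all at least
$\eta h$ contains between $cnV$ and $CnV$ grid points, where $V$ is its
volume and $c,C$ do not depend on $\delta$. The argument of Subsection
\ref{finish} therefore applies, with the empirical measure $\P_n$ in
place of $\P$, once we have verified \eqref{two}.

The proof of \eqref{super} is valid for any design. Apply it to $R_0$,
with $\rho$ chosen so that the cubes $Q_a$ have side $\tau$ in the
original coordinates. Then $\rho\le Cm^{-1/d}$. Each $Q_a$ contains a
grid point, so $W(Q_a)\ge\E|Z_{Q_a}(1)|\ge c\sigma$. This gives
$W(R_0)\ge c\sigma\rho^{2-d}\ge c\sigma m^{1-2/d}$, which is the first
half of \eqref{two}.

For the second half, let $H(\epsilon)$ be the logarithm of the
$\epsilon$-covering number of $\K([0,1]^d)$ in the supremum norm.
Bronshtein's theorem \cite{Bron} states that
$H(\epsilon)\le C\epsilon^{-d/2}$. Dudley's bound \cite{Dudley}, in the
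truncated form of \cite[Theorem 5.22]{Wain}, gives
\[
  W(R)\le C\sigma\Bigl(m(R)\,\theta
  +\sqrt{m(R)}\int_\theta^2\sqrt{H(\epsilon)}\,d\epsilon\Bigr)
  \qquad\text{for }0<\theta\le1 .
\]
Since $d\ge5$, the choice $\theta=m(R)^{-2/d}$ yields
$W(R)\le C\sigma m(R)^{1-2/d}$. For $R\in\cT$ we have
$m(R)\le C\delta m$, and hence $W(R)\le C\delta^{1-2/d}W(R_0)$. This
proves \eqref{two}, and with it Theorem \ref{fixed}. \qed

\begin{thebibliography}{99}

\bibitem{BGS}
G.~Bal\'azs, A.~Gy\"orgy and C.~Szepesv\'ari (2015).
Near-optimal max-affine estimators for convex regression.
In \emph{Proceedings of AISTATS}.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem{Bron}
E.~M.~Bronshtein (1976).
$\varepsilon$-entropy of convex sets and functions.
\emph{Siberian Math.\ J.} \textbf{17}, 393--398.

\bibitem{Chat}
S.~Chatterjee (2014).
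A new perspective on least squares under convex constraint.
\emph{Ann.\ Statist.} \textbf{42}, 2340--2381.

\bibitem{Dudley}
R.~M.~Dudley (1967).
The sizes of compact subsets of Hilbert space and continuity of Gaussian
processes. \emph{J.\ Funct.\ Anal.} \textbf{1}, 290--330.

\bibitem{DFJ}
L.~D\"umbgen, S.~Freitag and G.~Jongbloed (2004).
Consistency of concave regression with an application to current-status
data. \emph{Math.\ Methods Statist.} \textbf{13}, 69--81.

\bibitem{GW}
F.~Gao and J.~A.~Wellner (2017).
Entropy of convex functions on $\R^d$.
\emph{Constr.\ Approx.} \textbf{46}, 565--592.

\bibitem{GJW}
P.~Groeneboom, G.~Jongbloed and J.~A.~Wellner (2001).
Estimation of a convex function: characterizations and asymptotic theory.
\emph{Ann.\ Statist.} \textbf{29}, 1653--1698.

\bibitem{GS}
A.~Guntuboyina and B.~Sen (2013).
Covering numbers for convex functions.
\emph{IEEE Trans.\ Inform.\ Theory} \textbf{59}, 1957--1965.

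\bibitem{HW}
Q.~Han and J.~A.~Wellner (2016).
Multivariate convex regression: global risk bounds and adaptation.
arXiv:1601.06844.

\bibitem{KGGS}
G.~Kur, F.~Gao, A.~Guntuboyina and B.~Sen (2024).
Convex regression in multidimensions: suboptimality of least squares
estimators. \emph{Ann.\ Statist.} \textbf{52}, 2791--2815.
arXiv:2006.02044.

\bibitem{KR}
G.~Kur and A.~Rakhlin (2021).
On the minimal error of empirical risk minimization.
In \emph{Conference on Learning Theory}. arXiv:2102.12066.

\bibitem{KRG}
G.~Kur, A.~Rakhlin and A.~Guntuboyina (2020).
On suboptimality of least squares with application to estimation of
convex bodies. In \emph{Conference on Learning Theory}. arXiv:2006.04046.

\bibitem{Peng}
J.~Peng (2026).
Sup-norm convergence rates of nonparametric least squares estimators via
local perturbations. arXiv:2612.09358.

\bibitem{PN}
A.~Prasadan and M.~Neykov (2024).
Some facts about the optimality of the LSE in the Gaussian sequence model
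with convex constraint. arXiv:2406.05911.

\bibitem{Rock}
R.~T.~Rockafellar (1970).
\emph{Convex Analysis}. Princeton University Press.

\bibitem{SZ}
J.~Schmidt-Hieber and P.~Zamolodtchikov (2024).
Local convergence rates of the nonparametric least squares estimator with
applications to transfer learning.
\emph{Bernoulli} \textbf{30}, 1845--1877.

\bibitem{Steele}
J.~M.~Steele (1997).
\emph{Probability Theory and Combinatorial Optimization}. SIAM.

\bibitem{Wain}
M.~J.~Wainwright (2019).
\emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}.
Cambridge University Press.

\end{thebibliography}

\end{document}
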